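\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Reg}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\newcommand{\pf}[1]{\noindent{\sc #1:} }
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}

\title{\bf How fast can the bandit be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case regret over $n$ rounds of the two basic reward-inaction algorithms for the $K$-armed bandit, under the best choice of steps. For the linear scheme it is of order $\sqrt{nK\log K}$. For softmax policy gradient it is, up to logarithms, $\sqrt n$ when $K\le4$. From five arms on it is $n^{(2K-4)/(3K-4)}$ with constant or decreasing steps, and $n^{(2K-2)/(3K)}$ when the steps may increase.
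\end{abstract}

\bigskip
\noindent{\em AMS classification:} 62L20, secondary 62L05, 68T05, 60G42.

\section*{Introduction}

Lamberton, Pag\`es and Tarr\`es~\cite{LPT} showed that the two-armed bandit algorithm, or Linear Reward-Inaction scheme~\cite{NOR,SN}, may settle on the wrong arm unless its step decreases fast enough. Lamberton and Pag\`es~\cite{LP} then computed its rates of convergence and met a dilemma. The step $C/(C+t)$ is safe for all success probabilities only if $C\le1$. The error is then of order $t^{-C\pi}$, where $\pi$ is the gap between the arms, so the procedure is very slow when the arms are close.

This leaves a basic question open: {\em what is the best guarantee, uniform in the unknown parameters, that a choice of steps can provide?} We answer it for any number of arms. We do so both for the linear scheme and for its successor in reinforcement learning, the softmax policy gradient or ``gradient bandit'' algorithm~\cite{WIL,SB}.

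In the financial picture of~\cite{LP}, a fund is shared among $K\ge2$ traders (the arms) in proportions $X_t=(X_t(1),\dots,X_t(K))$, with $X_0$ uniform. A trader $I_{t+1}$ is drawn with law $X_t$ and obtains a reward $R_{t+1}\in[0,1]$. Given the past and $I_{t+1}=a$, this reward has a fixed unknown law with mean $p_a$. Let $(e_a)$ be the canonical basis and
\[
V_{t+1}=R_{t+1}\,(e_{I_{t+1}}-X_t).
\]
Given deterministic steps $\g_t\in[0,1]$, the {\em linear} scheme adds $\g_{t+1}V_{t+1}$ to the shares:
\begin{equation}\label{lin}
X_{t+1}=X_t+\g_{t+1}V_{t+1}.
\end{equation}
The {\em softmax} scheme adds the same vector to their logits:
\begin{equation}\label{sm}
\theta_{t+1}=\theta_t+\g_{t+1}V_{t+1},\qquad\theta_0=0,\qquad X_t(a)=\frac{e^{\theta_t(a)}}{\sum_be^{\theta_t(b)}}.
\end{equation}
In both schemes a zero reward changes nothing. We label the arms so that $p_1=\max_ap_a$. The gaps, the loss in one round and the {\em regret} are
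\[
\pi_a=p_1-p_a,\qquad r_t=\sum_a\pi_aX_t(a),\qquad\Reg_n=\E\sum_{t<n}r_t .
\]
We write $\rho_n^{\rm lin}(\g)$ and $\rho_n^{\rm sm}(\g)$ for the supremum of $\Reg_n$ over all reward laws. The steps may depend on $n$ and $K$, but not on these laws. For $n\ge K$, every policy has a worst-case regret of at least a universal constant times $\sqrt{nK}$~\cite{ACFS}.

\begin{Thm}\label{T1}
The linear scheme with the constant step $\g=\sqrt{\log K/(2nK)}$ satisfies
\[
\rho_n^{\rm lin}(\g)\le9\sqrt{nK\log K}.
\]
If $n\ge K\log^3K$, every sequence of steps satisfies $\rho_n^{\rm lin}(\g)\ge c\sqrt{nK\log K}$, where $c>0$ is universal.
\end{Thm}

In the next statement $K$ is fixed. The symbol $\approx$ means that, for large $n$, the ratio of the two sides lies between $(\log n)^{-C}$ and $(\log n)^C$, where $C$ depends only on $K$.

\begin{Thm}\label{T2}
Set $\alpha_K=\max\big(\frac12,\frac{2K-4}{3K-4}\big)$ and $\beta_K=\max\big(\frac12,\frac{2K-2}{3K}\big)$.

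\smallskip\noindent$(a)$ If $K\ge3$, then uniformly over constant steps $\g\in[1/n,1]$,
\[
\rho_n^{\rm sm}(\g)\approx\frac1\g+n\g+(n\sqrt\g)^{\frac{K-2}{K-1}}.
\]
$(b)$ The infimum of $\rho_n^{\rm sm}(\g)$ over nonincreasing sequences is $\approx n^{\alpha_K}$. The constant step $n^{-\alpha_K}$ gives $O(n^{\alpha_K}\log^2n)$.

\smallskip\noindent$(c)$ The infimum over all sequences is $\approx n^{\beta_K}$. For $K\ge5$, one obtains $O(n^{\beta_K}\log^2n)$ with the step $n^{-\beta_K}$ during the first $\lceil n^{\beta_K+1/3}\rceil$ rounds and the larger step $n^{\beta_K-1}$ afterwards.
\end{Thm}

The picture is therefore as follows.
\begin{itemize}
\item The linear scheme, unmodified, is within a factor $\sqrt{\log K}$ of the best possible policy.
\item The softmax scheme can reach the rate $\sqrt n$, up to logarithms, if and only if $K\le4$. Both exponents tend to $2/3$ as $K$ grows.
\item For $K\ge5$, a warm-up (small steps first) beats every constant or decreasing sequence by a power of $n$.
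\end{itemize}

Earlier work on the linear scheme escaped the dilemma by changing the algorithm. A penalty is added in~\cite{LP2} and in~\cite{GPS}, where a $\sqrt n$ regret is proved for two arms. State-dependent updates are used in~\cite{DW,ZM}. It is observed in~\cite{GPS} that the original scheme is not competitive with the usual power steps, which do not depend on the horizon. We know of no earlier minimax result for (\ref{lin}) with $K$ arms.

For the softmax scheme, Mei et al.~\cite{M23,M24} proved almost sure convergence. Baudry et al.~\cite{BAU}, Lattimore~\cite{LAT1,LAT2} and Jia and Ouyang~\cite{JO} obtained logarithmic regret when the step is small in terms of the smallest gap $\pi$. The closest work is~\cite{LAT1}. For a diffusion approximation with a number of arms logarithmic in $n$, Lattimore showed that the regret can be linear unless $\g=O(\pi^2)$. His example has two nearly tied good arms among many bad ones, and the early noise picks a leader between the two. Our lower bound uses this example and this mechanism. It holds for the algorithm itself, for every fixed $K\ge3$ and for every sequence of steps. The conservation of $\sum_a\theta_t(a)$, and the use of the drift of $\theta_t$ and of $e^{-\theta_t(a)}$, also come from~\cite{BAU,LAT1}.

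Section~\ref{S1} collects some elementary estimates, and Section~\ref{S2} proves Theorem~\ref{T1}. Section~\ref{S3} bounds the time the softmax scheme can spend behind a wrong leader. Section~\ref{S4} shows that this time can be long. Section~\ref{S5} combines the two to prove Theorem~\ref{T2} and describes the regimes.

\bigskip\noindent{\sc Notations:} $\bullet$ $\Gamma_t=\g_1+\dots+\g_t$, $L=\log n$ and $\D Y_{t+1}=Y_{t+1}-Y_t$. The symbol $\E_t$ denotes conditional expectation given the history $\F_t$ of the first $t$ rounds.

\smallskip\noindent$\bullet$ The positive constants $c,C$ may change from line to line. In Section~\ref{S2} they are universal. For the softmax scheme they depend only on $K$, and $n$ is assumed large in terms of $K$. We write $A\asymp B$ if $cB\le A\le CB$.

\section{Preliminary results}\label{S1}

Since $\E_t(R_{t+1}\ind_{\{I_{t+1}=a\}})=p_aX_t(a)$ and $\E_tR_{t+1}=p_1-r_t$, both schemes satisfy
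\begin{equation}\label{V}
-X_t(a)\le V_{t+1}(a)\le1,\qquad\E_tV_{t+1}(a)=X_t(a)(r_t-\pi_a),\qquad\E_tV_{t+1}(a)^2\le X_t(a).
\end{equation}
We shall often use that $e^y\le1+y+y^2$ for $y\le1$.

For the softmax scheme we change both the variables and the clock:
\[
u_t(a)=e^{-\theta_t(a)},\qquad Z_t=\sum_a\frac1{u_t(a)},\qquad h_t=\frac{\g_{t+1}}{Z_t},\qquad\tau_t=\sum_{j<t}h_j .
\]
The coordinates of $V_{t+1}$ sum to zero. Hence
\begin{equation}\label{prod}
\prod_au_t(a)=1,\qquad Z_t\ge K,\qquad\g_{t+1}X_t(a)u_t(a)=h_t\quad\mbox{for all }a.
\end{equation}
In the clock $\tau$, the drifts of the $u_t(a)$ differ only through the gaps.

\begin{Pro}\label{Pu}
For $t\le n$ we have $u_t(a)\le1+2\tau_t\le1+t$ and $|\theta_t(a)|\le CL$. Moreover $|\D u_{t+1}(a)|\le2\g_{t+1}u_t(a)$, and
\[
\big|\E_t\D u_{t+1}(a)-h_t(\pi_a-r_t)\big|\le\g_{t+1}h_t,\qquad\E_t(\D u_{t+1}(a))^2\le4\g_{t+1}h_tu_t(a).
\]
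\end{Pro}
\pf{Proof} We have $\D u_{t+1}(a)=u_t(a)(e^{-y}-1)$ with $y=\g_{t+1}V_{t+1}(a)\in[-1,1]$. Since $-y\le\g_{t+1}X_t(a)$, this increment is at most $2h_t\le1$. So $\theta_t(a)\ge-\log(n+1)$ for all $a$, and $\sum_a\theta_t(a)=0$ gives the upper bound on $\theta_t$. The other estimates follow from (\ref{V}), (\ref{prod}), $|e^{-y}-1|\le2|y|$ and $|e^{-y}-1+y|\le y^2$.\cqfd

\section{Regret of the linear scheme}\label{S2}

In this section $x_t=X_t(1)$. The first half of Theorem~\ref{T1} is a special case of the following bound.

\begin{Pro}\label{Plinup}
For a constant step $\g\in(0,1/2]$,
\[
\rho_n^{\rm lin}(\g)\le\frac{3\log K}\g+6nK\g .
\]
\end{Pro}

\begin{Rem}
The best arm may well disappear. The point is that it is unlikely to do so before the loss is of order $K\g$, and that the loss hardly increases afterwards. Exponential supermartingales of the kind used below go back to Norman~\cite{NOR}.
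\end{Rem}

\pf{Proof} We use (\ref{V}) and the inequality $\log(1+y)\ge y-y^2$ for $y\ge-1/2$. They give
\[
\E_t\log\frac{x_{t+1}+1/K}{x_t+1/K}\ge\frac{\g r_tx_t}{x_t+1/K}-\frac{\g^2x_t}{(x_t+1/K)^2}\ge\frac\g3\,r_t\ind_{\{x_t\ge1/(2K)\}}-\frac{K\g^2}4 .
\]
Summing over $t<n$,
\begin{equation}\label{alive}
\E\sum_{t<n}r_t\ind_{\{x_t\ge1/(2K)\}}\le\frac{3\log K}\g+\frac34nK\g .
\end{equation}
Now fix $\e\in(0,1]$. On $\{r_t\ge\e\}$,
\[
\E_te^{-\e\D x_{t+1}/\g}\le1-\e x_tr_t+\e^2x_t\le1 .
\]
So, with probability at least $1-e^{-\e/(2K\g)}$, $x_t$ does not fall below $1/(2K)$ before $r_t$ has fallen below $\e$.

Next, let $\bar p=p_1-r_t$ and $v=\sum_aX_t(a)(p_a-\bar p)^2$. We have $\D r_{t+1}/\g=-R_{t+1}(p_{I_{t+1}}-\bar p)$. This variable lies in $[-1,1]$, has conditional mean $-v$, and has conditional second moment at most $v$. Hence $e^{r_t/\g}$ is a supermartingale. Once $r_t$ is below $\e$, it later exceeds $2\e$ with probability at most $e^{-\e/\g}$. Therefore, for every $t$,
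\[
\P\big(x_t<1/(2K),\ r_t>2\e\big)\le e^{-\e/(2K\g)}+e^{-\e/\g}.
\]
Integrating in $\e$ gives $\E(r_t\ind_{\{x_t<1/(2K)\}})\le4K\g+2\g\le5K\g$. Together with (\ref{alive}) this proves the claim.\cqfd

No sequence of steps removes the factor $\sqrt{\log K}$.

\begin{Pro}
If $n\ge K\log^3K$, then $\rho_n^{\rm lin}(\g)\ge c\sqrt{nK\log K}$ for every sequence of steps.
\end{Pro}
\pf{Proof} By the general lower bound of~\cite{ACFS} we may assume $K\ge8$. Write $\rho=\rho_n^{\rm lin}(\g)$; the first round shows that $\rho\ge1/2$. Suppose that $\rho\le c_0\sqrt{nK\log K}$ for a small constant $c_0$. Then $\rho\le c_0n/\log K$.

The steps must first be large enough. Let $2\rho\le t\le n$, and let all arms other than $1$ have the gap $\pi'=2\rho/t$. Then $\E x_j$ is nondecreasing in $j$, so $\rho\ge t\pi'(1-\E x_t)$, that is, $\E x_t\ge1/2$. But $\E x_t\le e^{\pi'\Gamma_t}/K$ by (\ref{V}). Hence
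\begin{equation}\label{speed}
\Gamma_t\ge\frac{t\log(K/2)}{2\rho}\qquad(2\rho\le t\le n).
\end{equation}
Now set $\pi=8\rho/n\le8c_0/\log K$. Consider Bernoulli arms with mean $1/2$, except that arm $1$ has mean $\frac12+\pi$ under $\P$ and $\frac12-\pi$ under $\Q$. Let $\sigma$ be the first time at which $x_t\ge1/2$.

Under $\Q$, the conditional mean of $\D x_{t+1}$ is $-\pi\g_{t+1}x_t(1-x_t)$. Thus $\Q(\sigma<n)\le2/K\le1/4$ and $\E_\Q(x_t\ind_{\{t<\sigma\}})\le e^{-\pi\Gamma_t/2}/K$. Each draw of arm $1$ contributes at most $C\pi^2$ to the relative entropy of $\Q$ with respect to $\P$. By (\ref{speed}), this entropy on $\F_{\sigma\wedge n}$ is at most
\[
\frac{C\pi^2}K\sum_{t<n}e^{-\pi\Gamma_t/2}\le\frac{C\pi^2}K\Big(\rho+\frac\rho{\pi\log K}\Big)\le\frac{C\rho^2}{nK\log K}\le Cc_0^2 .
\]
For small $c_0$, Pinsker's inequality gives $\P(\sigma\ge n)\ge1/2$. The regret under $\P$ is then at least $n\pi/4=2\rho$, a contradiction.\cqfd

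\section{Escape from the trap}\label{S3}

From now on we consider the softmax scheme. Let $\kappa=\max(K,4)$. In this section the steps are nondecreasing, we write $\g=\g_1$, and we assume that for some number $\bar\g$
\begin{equation}\label{steps}
\g\ge\frac1n,\qquad\g_t\le\bar\g\le\sqrt\g,\qquad\g_t\le\g\,(1+\Gamma_{t-1})^{1-4/\kappa}\qquad(t\le n).
\end{equation}
A constant step in $[1/n,1]$ satisfies (\ref{steps}) with $\bar\g=\g$.

\begin{Pro}\label{Pup}
There is a constant $C_0$ with the following property. For $\pi>0$, let $N(\pi)$ be the largest $t\le n$ such that
\[
\Gamma_t\le C_0\big(1+L^\kappa\g^{\kappa/2}\pi^{1-\kappa}\big).
\]
Then, for all reward laws and all $\e\ge C_0\bar\g L^2$,
\[
\Reg_n\le C\Big(\frac L\g+n\sum_{a:\,\pi_a\le\e}\pi_a+\sum_{a:\,\pi_a>\e}\pi_aN(\pi_a)\Big).
\]
\end{Pro}

\begin{Rem}
Let $\pi$ be the smallest nonzero gap, and take a constant step with $1/n\le\g<\pi/(C_0L^2)$. We obtain
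\[
\Reg_n\le CL/\g+CL^\kappa(\sqrt\g/\pi)^{\kappa-2}.
\]
Up to logarithms, the regret is thus $O(1/\g)$ as soon as $\g\le\pi^{2-4/\kappa}$. This threshold is $\pi$ for $K\le4$ and approaches the threshold $\pi^2$ of~\cite{LAT1} as $K$ grows. It confirms the expectation, expressed there, that the obstruction does not occur with three arms.
\end{Rem}

Let the {\em leader} $b_t$ be the arm of smallest index that maximizes $X_t$. A round $t<n$ is called {\em $b$-bad} if $b_t=b$, $\pi_b>\e$ and $u_t(1)\ge2u_t(b)$. Let $N_b$ be the number of $b$-bad rounds. Two lemmas prepare the proof.

\begin{Lem}\label{Ldec}
$\displaystyle\Reg_n\le C\Big(\frac L\g+n\sum_{a:\,\pi_a\le\e}\pi_a+\sum_b\pi_b\,\E N_b\Big)$.
\end{Lem}
\pf{Proof} If $|Y_t|\le CL$, then $\sum_{t<n}\D Y_{t+1}/\g_{t+1}\le CL/\g$ by summation by parts, because the steps are nondecreasing. We apply this to $Y_t=\theta_t(1)$ and to $Y_t=\max_a\theta_t(a)$. In the second case $\D Y_{t+1}\ge\g_{t+1}V_{t+1}(b_t)$. By (\ref{V}),
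\[
\E\sum_{t<n}X_t(1)r_t\le\frac{CL}\g,\qquad\E\sum_{t<n}X_t(b_t)(r_t-\pi_{b_t})\le\frac{CL}\g .
\]
Since $X_t(b_t)\ge1/K$, the second inequality reduces the problem to bounding $\E\sum_tX_t(b_t)\pi_{b_t}$. In a round that is not bad, either $\pi_{b_t}\le\e$ or $X_t(1)\ge1/(2K)$. In the latter case $X_t(b_t)\pi_{b_t}\le r_t\le2KX_t(1)r_t$, and the first inequality applies.\cqfd

The next lemma says that each $u_t(a)$ is close to $x_t+\pi_a\tau_t$, for a common nonincreasing sequence $x_t$. Define
\[
x_t=1-\sum_{j<t}h_jr_j,\qquad J_t=\sum_{j<t}\g_{j+1}h_jx_j^+,\qquad E_t=C_*\Big(\sqrt{LJ_t}+L\bar\g(1+\tau_t)\Big).
\]

\begin{Lem}\label{Ltube}
If the constant $C_*\ge1$ is large enough, then with probability at least $1-1/n$,
\begin{equation}\label{tube}
|u_t(a)-x_t-\pi_a\tau_t|\le\tfrac12\pi_a\tau_t+E_t\qquad\mbox{for all $a$ and all }t\le n.
\end{equation}
\end{Lem}
\pf{Proof} Fix $a$. Let $M_t$ be the martingale part of $u_t(a)$, and let $Q_t=\sum_{j<t}\g_{j+1}h_ju_j(a)$. By Proposition~\ref{Pu},
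\[
|u_t(a)-x_t-\pi_a\tau_t|\le|M_t|+\bar\g\tau_t,\qquad\langle M\rangle_t\le4Q_t,\qquad|\D M_{t+1}|\le8\bar\g(1+\tau_t).
\]
For $\lambda>0$, the process $\exp(\pm\lambda M_t-4\lambda^2Q_t)$, stopped when $8\lambda\bar\g(1+\tau_t)$ first exceeds $1$, is a supermartingale. Apply the maximal inequality at level $n^2$ to all arms, both signs, and all $\lambda=2^i$ with $|i|\le CL$. Outside an event of probability $1/n$, we obtain $|M_t|\le4\lambda Q_t+2L/\lambda$ whenever $8\lambda\bar\g(1+\tau_t)\le1$.

Choose $\lambda$ to be the largest power of $2$ below both $\sqrt{L/Q_t}$ and $1/(8\bar\g(1+\tau_t))$. It lies in $[c/n,n]$. Since $Q_t$ and $\tau_t$ are nondecreasing, the quantity $d_t=\max_{j\le t}|u_j(a)-x_j-\pi_a\tau_j|$ satisfies
\[
d_t\le C\sqrt{LQ_t}+CL\bar\g(1+\tau_t).
\]
On the other hand, $Q_t\le J_t+\bar\g\tau_t(\pi_a\tau_t+d_t)$. The arithmetic-geometric mean inequality gives
\[
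d_t\le\tfrac14(\pi_a\tau_t+d_t)+C\sqrt{LJ_t}+CL\bar\g(1+\tau_t),
\]
and (\ref{tube}) follows.\cqfd

\pf{Proof of Proposition~\ref{Pup}} By the two lemmas it suffices to show that (\ref{tube}) implies $N_b\le N(\pi_b)$. The argument is deterministic. Fix $b$ with $N_b\ge1$, and let $t$ be the last $b$-bad round. Write $\pi=\pi_b$, $\tau=\tau_t$ and $E=E_t$. Let $G$ be the sum of $\g_{j+1}$ over the $b$-bad rounds $j$. As the steps are nondecreasing, $\Gamma_{N_b}\le G$. So we have to prove
\begin{equation}\label{goal}
G\le C+C\pi\,(L\sqrt\g/\pi)^\kappa .
\end{equation}
The constants $C$ below do not depend on $C_0$, provided $C_0$ is large.

\smallskip\noindent{\em Step 1: a bound on $G$.} In a $b$-bad round $j$, (\ref{tube}) gives
\[
\tfrac12u_j(1)\le u_j(1)-u_j(b)\le2E_j-\tfrac12\pi\tau_j .
\]
Hence $u_j(1)\le4E$ and $x_j\le5E$, and the case $j=t$ gives
\begin{equation}\label{tauE}
\pi\tau\le4E .
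\end{equation}
Also $u_j(a)\le6(E+\pi_a\tau)$ for every $a$. Since $b$ leads, (\ref{prod}) yields
\[
Z_j\le\frac K{u_j(b)}=K\prod_{a\ne b}u_j(a)\le CEP,\qquad\mbox{where }P=\prod_{a\ne1,b}(E+\pi_a\tau).
\]
Now $\g_{j+1}=Z_jh_j$ and $\sum_{j\le t}h_j\le\tau+\bar\g\le5E/\pi$. Therefore
\begin{equation}\label{G}
G\le CE^2P/\pi .
\end{equation}

\noindent{\em Step 2: a bound on $E$.} By (\ref{tauE}) and $\pi>C_0\bar\g L^2$, the term $C_*L\bar\g\tau$ is at most $E/2$. Using $\bar\g^2\le\g$, we get $E^2\le C(LJ_t+L^2\g)$.

As long as $\tau_j<1$, Proposition~\ref{Pu} and (\ref{prod}) give $Z_j\le K3^{K-1}$. Hence $\Gamma_j\le C$, and $\g_{j+1}\le C\g$ by (\ref{steps}). These rounds contribute at most $C\g$ to $J_t$. Over the other rounds, $\sum h_j/\tau_j\le CL$. Consequently
\[
E^2\le CL^2\max(\g,\mu),\qquad\mbox{where }\mu=\max\{\g_{j+1}x_j^+\tau_j:\ j<t,\ \tau_j\ge1\}
\]
and $\max\emptyset=0$. If $\mu\le\g$, then $P\le(5E/\pi)^{K-2}$ and (\ref{G}) give $G\le C\pi(L\sqrt\g/\pi)^K$. This implies (\ref{goal}).

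\smallskip\noindent{\em Step 3: the case $\mu>\g$.} Let $j$ attain the maximum. Put $y=x_j\in(0,1]$, $g=\tau_j/y\ge1$ and $\g'=\g_{j+1}$. By Step~2 and (\ref{tauE}),
\begin{equation}\label{two}
\frac Ey\le CL\sqrt{\g'g},\qquad1\le\frac\tau{\tau_j}\le\frac{4E}{\pi gy}\le\frac{CL}\pi\sqrt{\frac{\g'}g}.
\end{equation}
Multiplying these two bounds gives $E/y\le CL^2\bar\g/\pi\le1/2$. Since $x$ is nonincreasing, (\ref{tube}) now shows that
\[
u_i(a)\ge\tfrac12(y+\pi_a\tau_i)\qquad\mbox{for all $a$ and all }i\le j.
\]
This has two consequences. First, $Z_i\le2K/y$ for $i\le j$. Thus $\Gamma_j\le2Kg$, and $\g'\le C\g g^{1-4/\kappa}$ by (\ref{steps}). Second, (\ref{prod}) at time $j$ gives $y^2\prod_{a\ne1,b}(y+\pi_a\tau_j)\le2^K$. Thus $P\le Cy^{-2}(\tau/\tau_j)^{\kappa-2}$. Inserting these estimates and (\ref{two}) in (\ref{G}), we find
\[
G\le\frac C\pi\Big(\frac Ey\Big)^2\Big(\frac\tau{\tau_j}\Big)^{\kappa-2}\le C\pi\Big(\frac L\pi\Big)^\kappa(\g')^{\kappa/2}g^{2-\kappa/2}\le C\pi\Big(\frac{L\sqrt\g}\pi\Big)^\kappa .
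\]
This is (\ref{goal}).\cqfd

\section{Capture by the trap}\label{S4}

In this section $K\ge3$ and the steps $\g_t\in[0,1]$ are arbitrary. Let $T$ be the first time at which $\Gamma_t\ge1$, with $T=n$ if this does not happen by time $n$. For $t<T$ we have $X_t(1)\le e/K\le e/3$. The means $(1,0,\dots,0)$ therefore give
\begin{equation}\label{slow}
\rho_n^{\rm sm}(\g)\ge cT .
\end{equation}
But a short $T$ forces noise. Assume $T\le n/2$ and set $s=T^{-1/2}$. Then $1\le\Gamma_T\le2$, and $\sum_{t\le T}\g_t^2\ge s^2$ by the Cauchy--Schwarz inequality.

Given $\pi\in(0,1/2]$, we call a step {\em small} if $\g_t\le L^{10}\pi$, and {\em large} otherwise. Let $\Gamma^\circ$ be the sum of the small steps among $\g_1,\dots,\g_n$.

\begin{Pro}\label{Plow}
There is a constant $C_1\ge8$ such that, if $T\le n/2$ and
\begin{equation}\label{cond}
\frac\pi s\Big(\frac{1+\Gamma^\circ}s\Big)^{1/(K-1)}\le L^{-C_1},
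\end{equation}
then Bernoulli arms with means $(1,1-\pi,0,\dots,0)$ give $\Reg_n\ge c\,n\pi L^{-14}$.
\end{Pro}

\begin{Rem}
The large steps do not appear in (\ref{cond}). The drift they add toward the best arm is negligible compared with the noise they add.
\end{Rem}

We first write down the dynamics for these arms. Set
\[
m=K-2,\quad W_t=\theta_t(2)-\theta_t(1),\quad S_t=\theta_t(1)+\theta_t(2),\quad q_t=\sum_{a\ge3}X_t(a),\quad\varphi_t=\tanh\frac{W_t}2 .
\]
The arms $a\ge3$ never succeed, so they all satisfy $\theta_t(a)=-S_t/m$. Let $\xi_{t+1}=\ind_{\{I_{t+1}=2\}}-\ind_{\{I_{t+1}=1\}}$. Since $X_t(2)-X_t(1)=(1-q_t)\varphi_t$, equation (\ref{sm}) becomes
\begin{equation}\label{dyn}
\D S_{t+1}=\g_{t+1}R_{t+1}q_t,\qquad\D W_{t+1}=\varphi_t\D S_{t+1}+\chi_{t+1},
\end{equation}
where $\chi_{t+1}=\g_{t+1}R_{t+1}(\xi_{t+1}-\varphi_t)$. Since $X_t(2)(1-\varphi_t)=X_t(1)(1+\varphi_t)$, we have
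\begin{equation}\label{drift}
0\le-\E_t\chi_{t+1}=\pi\g_{t+1}X_t(1)(1+\varphi_t)\le2\pi\g_{t+1}X_t(1).
\end{equation}
The sequence $S_t$ is nondecreasing from $0$, with increments at most $1$. In particular $1-q_t\ge2/K$ and $\E_tR_{t+1}\ge1/K$.

The first lemma shows that the wrong arm takes the lead with sizeable probability. The second shows that it can keep the lead. Both assume the hypotheses of Proposition~\ref{Plow}.

\begin{Lem}\label{Lbreak}
There is a deterministic time $t_1\le n$ such that $\P(W_t>0)\ge cL^{-6}$ for $T\le t\le t_1$. If $t_1<n$, the event
\[
\Omega_1=\{W_{t_1}\ge L^{-7},\ e^{S_{t_1}/2}\le C/s\}
\]
has probability at least $cL^{-6}$.
\end{Lem}
\pf{Proof} Let $\lambda=m/K$ and
\[
a_t=(1+\Gamma_t)^\lambda,\qquad Q_t=\sum_{j=1}^t\g_j^2/a_j^2 .
\]
Let $t_1$ be the first time at which $a_t\sqrt{Q_t}\ge L^{-3}$, with $t_1=n$ if there is none by time $n$. We have $a_t\le2a_{t-1}$, $a_T\le3$ and $Q_T\ge s^2/9$. It follows that
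\begin{equation}\label{aQ}
a_t\le6/s\ \mbox{ and }\ a_t\sqrt{Q_t}\le2\quad(t\le t_1),\qquad\sqrt{Q_t}\ge sL^{-3}/3\quad(T\wedge t_1\le t\le t_1).
\end{equation}

\noindent{\em Step 1: linearization.} Put $k_t=\varphi_t/W_t$, with $k_t=1/2$ if $W_t=0$. Define
\[
A_t=\prod_{j<t}(1+k_j\D S_{j+1}),\qquad\hat A_t=A_t(1+k_t\g_{t+1}q_t).
\]
Note that $\hat A_t$ is $\F_t$-measurable, and that $A_{t+1}=\hat A_t$ whenever $\chi_{t+1}\ne0$. So (\ref{dyn}) gives $W_t=A_t(M_t-B_t)$, where
\[
M_t=\sum_{j<t}\frac{\chi_{j+1}-\E_j\chi_{j+1}}{\hat A_j},\qquad B_t=-\sum_{j<t}\frac{\E_j\chi_{j+1}}{\hat A_j}\ge0 .
\]
Let $\Gamma'_t=\sum_{j\le t}\g_jR_j$. Let $\zeta$ be the first time at which $|W_t|>L^{-1/2}$ or $\Gamma_t'<\Gamma_t/(2K)-L$. The process $\exp(\Gamma_t/(2K)-\Gamma_t')$ is a supermartingale, so the second event ever occurs with probability at most $1/n$.

For $j<\zeta$ we have $\frac12-\frac1{24L}\le k_j\le\frac12$ and $q_j\asymp e^{-S_j/2-S_j/m}=e^{-S_j/(2\lambda)}$. Thus the increment of $e^{S/(2\lambda)}$ at that round is $\asymp\g_{j+1}R_{j+1}$. Moreover
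\[
\sum_{j<\zeta}(\D S_{j+1})^2\le C\sum_{j<\zeta}e^{-S_j/2}\D S_{j+1}\le C,
\]
and $S_t\le CL$. Hence, for $t\le\zeta\wedge n$,
\begin{equation}\label{A}
A_t\asymp e^{S_t/2}\asymp(1+\Gamma'_t)^\lambda,\qquad ca_t/L\le A_t\le Ca_t .
\end{equation}
Also $A_t\le\hat A_t\le2A_t$.

\smallskip\noindent{\em Step 2: the drift.} Let $t\le t_1$. By (\ref{drift}) and (\ref{A}), $B_{t\wedge\zeta}\le CL\pi\sum_{j\le t}\g_j/a_j$.

For a large step, $\pi\g_j/a_j\le L^{-10}a_t\g_j^2/a_j^2$. By (\ref{aQ}), these terms sum to at most $2L^{-10}\sqrt{Q_t}$.

Let $\Gamma_t^\circ\le\min(\Gamma^\circ,\Gamma_t)$ be the sum of the small steps up to time $t$. We have $1-\lambda=(1+\lambda)/(K-1)$ and $(1+\Gamma_t^\circ)^\lambda\le6/s$. So the sum of $\g_j/a_j$ over the small steps is at most
\[
C(1+\Gamma_t^\circ)^{1-\lambda}\le C\big((1+\Gamma^\circ)/s\big)^{1/(K-1)}.
\]
By (\ref{cond}),
\begin{equation}\label{B}
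B_{t\wedge\zeta}\le C\big(L^{-9}\sqrt{Q_t}+L^{-7}s\big).
\end{equation}

\noindent{\em Step 3: the noise.} The $j$-th increment of $M_{\cdot\wedge\zeta}$ is bounded by $CL\g_j/a_j$. By Azuma's inequality, with probability at least $1-1/n$ we have $|M_{t\wedge\zeta}|\le CL^{3/2}\sqrt{Q_t}$ for all $t\le n$. On that event, (\ref{aQ}), (\ref{A}) and (\ref{B}) give $|W_{t\wedge\zeta}|\le CL^{-3/2}$ for all $t<t_1$. Therefore $\P(\zeta<t_1)\le2/n$.

Fix $t\in[T\wedge t_1,t_1]$ and write $M=M_{t\wedge\zeta}$. For $j<\zeta$, both $X_j(1)$ and $X_j(2)$ are at least $c$, so $\chi_{j+1}$ has conditional variance at least $c\g_{j+1}^2$. Together with the bound on the increments, this gives
\[
\E M=0,\qquad cQ_t\le\E M^2\le CL^2Q_t,\qquad\E M^4\le CL^4Q_t^2 .
\]
By H\"older's inequality, $2\E M^+=\E|M|\ge(\E M^2)^{3/2}(\E M^4)^{-1/2}\ge cL^{-2}\sqrt{Q_t}$. The Paley--Zygmund inequality then gives
\[
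\P\big(M\ge cL^{-2}\sqrt{Q_t}\big)\ge cL^{-6}.
\]
By (\ref{aQ}) and (\ref{B}), $B_{t\wedge\zeta}\le CL^{-4}\sqrt{Q_t}$. So, with probability at least $cL^{-6}$, we have $\zeta\ge t_1$ and $W_t\ge cL^{-3}a_t\sqrt{Q_t}>0$. If $t=t_1<n$, this lower bound is at least $cL^{-6}\ge L^{-7}$. The bound on $S_{t_1}$ follows from (\ref{aQ}) and (\ref{A}).\cqfd

\begin{Lem}\label{Lkeep}
If $C_1$ is large enough and $t_1<n$, then on $\Omega_1$,
\[
\P(W_t>0\mbox{ for all }t\in[t_1,n]\mid\F_{t_1})\ge cL^{-8}.
\]
\end{Lem}
\pf{Proof} We work conditionally on $\F_{t_1}$, on $\Omega_1$. We compare $W$ with a barrier that follows (\ref{dyn}) without noise:
\[
\psi_{t_1}=L^{-7}/2,\qquad\D\psi_{t+1}=\tanh(\psi_t/2)\,\D S_{t+1}.
\]
Let $\sigma$ be the first time $t\ge t_1$ at which $W_t\le\psi_t$. By (\ref{dyn}) and (\ref{drift}), the difference $Y_t=W_t-\psi_t$ satisfies
\begin{equation}\label{Y}
\E_t\D Y_{t+1}\ge-2\pi\g_{t+1}X_t(1)\qquad(t_1\le t<\sigma).
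\end{equation}

We first show that $u_t(1)$ stays large before $\sigma$. We have
\[
\D S_{t+1}-\D\psi_{t+1}=\frac{2\D\psi_{t+1}}{e^{\psi_t}-1},\qquad0\le\D\psi_{t+1}\le\min(\psi_t/2,1).
\]
Comparison with an integral gives
\[
S_t-\psi_t\le S_{t_1}+C\int_{\psi_{t_1}}^\infty\frac{dy}{e^y-1}\le S_{t_1}+C\log L .
\]
Hence there is a constant $C_2$, independent of $C_1$, such that
\[
u_t(1)=e^{(W_t-S_t)/2}\ge u_*:=sL^{-C_2}\qquad(t_1\le t<\sigma).
\]
We now bound the expected sum of $\pi\g_{t+1}X_t(1)$ over $t_1\le t<\sigma\wedge n$.

\smallskip\noindent{\em Small steps.} Here $\g_{t+1}X_t(1)=h_t/u_t(1)\le h_t/u_*$. Let $H_t$ be the sum of $h_jR_{j+1}$ over those $j\in[t_1,t\wedge\sigma)$ for which $\g_{j+1}$ is small. Since
\[
u_{j+1}(3)=u_j(3)e^{\g_{j+1}R_{j+1}X_j(3)}\ge u_j(3)+h_jR_{j+1},
\]
we have $u_t(3)\ge1+H_t$. By (\ref{prod}), for $t_1\le t<\sigma$,
\[
h_t\le\g_{t+1}u_t(2)=\frac{\g_{t+1}}{u_t(1)u_t(3)^m}\le\frac{\g_{t+1}}{u_*(1+H_t)^m}.
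\]
As $\D H_{t+1}\le1$, summation gives $(1+H_n)^{m+1}\le1+C\Gamma^\circ/u_*$. Recall that $\E_tR_{t+1}\ge1/K$. So the expected contribution of the small steps is at most
\[
\frac{K\pi}{u_*}\,\E_{t_1}H_n\le\frac{C\pi}{u_*}\Big(\frac{1+\Gamma^\circ}{u_*}\Big)^{1/(K-1)}\le CL^{2C_2-C_1}.
\]
We take $C_1=2C_2+8$.

\smallskip\noindent{\em Large steps.} Before $\sigma$ we have $X_t(1)\le1/2$, and arm $1$ always succeeds. Hence
\[
\pi\g_{t+1}X_t(1)\le L^{-10}\g_{t+1}^2X_t(1)\le4L^{-10}\,\E_t(\D\theta_{t+1}(1))^2 .
\]
The process $\theta_t(1)$ is a submartingale with $|\theta_t(1)|\le CL$. Expanding $(\theta_t(1)+CL)^2$ shows that the expected sum of its squared increments is $O(L^2)$. So the large steps contribute at most $CL^{-8}$.

\smallskip
Since $Y_{t_1}\ge L^{-7}/2$, (\ref{Y}) gives $\E_{t_1}Y_{\sigma\wedge n}\ge L^{-7}/4$. But $Y_{\sigma\wedge n}\le CL\,\ind_{\{\sigma>n\}}$, and the lemma follows.\cqfd

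\pf{Proof of Proposition~\ref{Plow}} By Lemmas~\ref{Lbreak} and~\ref{Lkeep}, $\P(W_t>0)\ge cL^{-14}$ for every $t\in[T,n]$. On $\{W_t>0\}$ we have $X_t(1)\le1/2$, so $r_t\ge\pi/2$. It remains to sum over $T\le t<n$.\cqfd

\section{A parametric guide to the regret}\label{S5}

We now choose the parameters in Propositions~\ref{Pup} and~\ref{Plow}.

\medskip\pf{Proof of Theorem~\ref{T2}} {\em Upper bounds.} For a constant step, $\pi N(\pi)\le C/\g+CL^\kappa(\sqrt\g/\pi)^{\kappa-2}$. Proposition~\ref{Pup} with $\e=C_0L^2\big(\g+\sqrt\g\,(n\sqrt\g)^{-1/(\kappa-1)}\big)$ gives
\[
\rho_n^{\rm sm}(\g)\le CL^2\Big(\frac1\g+n\g+(n\sqrt\g)^{\frac{\kappa-2}{\kappa-1}}\Big).
\]
If $K\le4$, the last term equals $(n\g)^{2/3}\g^{-1/3}\le n\g+1/\g$. This proves the upper bound in $(a)$. The choice $\g=n^{-\alpha_K}$ gives the upper bound in $(b)$, and also that in $(c)$ when $K\le4$.

Let $K\ge5$ and $\beta=\beta_K$. The steps in $(c)$ satisfy (\ref{steps}) with $\g=n^{-\beta}$ and $\bar\g=n^{\beta-1}$. Indeed $\beta<2/3$, the switch occurs after $\Gamma_t$ has reached $n^{1/3}$, and $2\beta-1=\frac13(1-4/K)$. Take $\e=C_0L^2n^{\beta-1}$. Since $\g^{K/2}=n^{-(K-1)/3}$,
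\[
N(\pi)\le\min\big(2n^{\beta+1/3},\,Gn^\beta\big)+Gn^{1-\beta},\qquad G=C_0\big(1+L^K(n^{1/3}\pi)^{1-K}\big).
\]
The product of $\pi$ and the minimum is at most $CL^2n^\beta$: use its first entry if $\pi\le L^2n^{-1/3}$, and its second entry otherwise. For $\pi>\e$,
\[
\pi Gn^{1-\beta}\le Cn^{1-\beta}+Cn^{(K-1)(2/3-\beta)}\le Cn^\beta .
\]
Hence $\rho_n^{\rm sm}(\g)\le CL^2n^\beta$.

\smallskip\noindent{\em Lower bounds.} For $K\le4$, the lower bounds in $(b)$ and $(c)$ follow from~\cite{ACFS}. Let $K\ge3$ and $\rho=\rho_n^{\rm sm}(\g)$. By (\ref{slow}) we may assume $T\le n/2$, and we have $s\ge c\rho^{-1/2}$. Below, $C'$ is a sufficiently large constant.

For arbitrary steps, $\Gamma^\circ\le L^{10}n\pi$ and $1/s\le\sqrt n$. So (\ref{cond}) holds for $\pi=sn^{-1/K}L^{-C'}$. Proposition~\ref{Plow} gives
\[
\rho\ge L^{-C}n^{1-1/K}\rho^{-1/2},
\]
which is the lower bound in $(c)$.

For nonincreasing steps, $\g_t\le\Gamma_T/T\le2s^2$ when $t\ge T$. Hence $1+\Gamma^\circ\le5ns^2$, and (\ref{cond}) holds for $\pi=s(ns)^{-1/(K-1)}L^{-C'}$. We obtain
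\begin{equation}\label{ns}
\rho\ge L^{-C}(ns)^{\frac{K-2}{K-1}}.
\end{equation}
Together with $s\ge c\rho^{-1/2}$, this is the lower bound in $(b)$.

For a constant step, $T\asymp1/\g$ and $s\asymp\sqrt\g$. So (\ref{slow}) and (\ref{ns}) give the first and third terms in $(a)$. For the second term, take $\pi=\g L^{-C'}$. Then no step is small, so $\Gamma^\circ=0$ and (\ref{cond}) holds. Thus $\rho\ge L^{-C}n\g$.\cqfd

For $K\ge5$ and the constant step $\g=n^{-a}$ with $0\le a\le1$, part $(a)$ shows that the softmax scheme has three regimes.
\begin{itemize}
\item If $a\le2/K$, the worst-case regret is $\approx n^{1-a}$. The step is too large to separate two arms whose gap is somewhat below $\g$.
\item If $2/K\le a\le\alpha_K$, it is $\approx n^{(1-a/2)(K-2)/(K-1)}$. The gap is larger than the step, but the early noise has chosen the wrong leader. For the familiar tuning $a=1/2$, the exponent is $\frac{3(K-2)}{4(K-1)}$.
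\item If $a\ge\alpha_K$, it is $\approx n^a$. The step is too small to discard a clearly bad arm quickly.
\end{itemize}
The middle regime disappears for $K\le4$. The best exponents of $n$ are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $K\le4$ & $K=5$ & $K=6$ & $K=10$ & $K\to\infty$\\ \hline
linear, constant step & $1/2$ & $1/2$ & $1/2$ & $1/2$ & $1/2$\\
softmax, nonincreasing steps & $1/2$ & $6/11$ & $4/7$ & $8/13$ & $2/3$\\
softmax, arbitrary steps & $1/2$ & $8/15$ & $5/9$ & $3/5$ & $2/3$
\end{tabular}
\end{center}

The optimal steps use the horizon. Restarting at times $2^j$ removes this need at the cost of a constant factor. For the softmax scheme, we have not determined the exact powers of $\log n$ or the dependence of the constants on $K$. Random steps and reward baselines are not covered by our lower bounds.

In the worst case, then, the original linear scheme can be made nearly optimal by its step alone. With five arms or more, no sequence of steps does the same for softmax policy gradient.

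\end{document}
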